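# A one-cut-off proof of D'Ambrosio's Hardy inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the main theorem of D'Ambrosio [1], a weighted $L^p$ Hardy inequality for general vector fields, with a single cut-off in the test function. The same computation covers subsolutions, supersolutions, all exponents, and weights that vanish or blow up. The original proof inserts a non-$C^1$ function into a hypothesis stated only for $C^1$ test functions. We show separately that this step needs an assumption: read literally, the theorem is false for the Euclidean $p$-Laplacian whenever $p\ne2$ and $N>p+1$.

## 1. The theorem

### Setting

Let $\Omega\subset\mathbb R^N$ be open and $1<p<\infty$. Put $p'=p/(p-1)$ and $J(\xi)=|\xi|^{p-2}\xi$. As in [1], let $\nabla_L=\mu\nabla$, where $\mu$ is a matrix with $\mu_{ij}$ and $\partial_j\mu_{ij}$ continuous, and let $L_pf=-\nabla_L^*\cdot J(\nabla_Lf)$.

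The weight is a measurable function $d:\Omega\to[0,\infty]$. Its gradient is not defined in [1], so we use the usual definition by truncation. Write $f\in H$ if there are $f_j\in C^1(\Omega)$ with $f_j\to f$ and $\nabla_Lf_j\to\nabla_Lf$ in $L^p_{\rm loc}$, where $\nabla_Lf$ is the distributional gradient. In the Euclidean case $H=W^{1,p}_{\rm loc}$. We assume throughout that
$$d_{a,b}:=\min\{\max\{d,a\},b\}\in H\qquad(0<a<b<\infty),$$
and put $\nabla_Ld=\nabla_Ld_{a,b}$ on $\{a<d<b\}$. This assumption holds, for example, if $\log d$ or any nonzero power of $d$ is in $H$. Expressions containing $\nabla_Ld$ are zero outside
$$G=\{0<d<\infty\}.$$

For $\alpha,\beta\in\mathbb R$, set
$$k=(\alpha-1)(p-1)-\beta-1,\qquad F=k\,d^{k+\beta+1}J(\nabla_Ld).$$
D'Ambrosio takes $\alpha\neq0$ and assumes $-L_p(\alpha k\,d^\alpha)\ge0$ weakly. This means that $F\in L^1_{\rm loc}(\Omega)$ and
$$\int F\cdot\nabla_L\phi\ge0\tag{1}$$
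for all nonnegative $\phi\in C^1_c(\Omega)$.

**Theorem 1** (cf. [1, Theorem 2.7]). *Suppose that $d^\beta|\nabla_Ld|^p\in L^1_{\rm loc}(\Omega)$ and that one of the following holds.*

* *(a) $d:\Omega\to[0,\infty]$ is continuous, and (1) holds for $0\le\phi\in C^1_c(G)$.*
* *(b) $F\in L^{p'}_{\rm loc}(\Omega)$, and (1) holds for $0\le\phi\in C^1_c(\Omega)$.*
* *(c) Inequality (1) holds for $\phi=d^{-k}\varphi$ whenever $0\le\varphi\in C^1_c(\Omega)$, with $\nabla_L\phi$ computed on $G$ by the chain rule.*

*Then every $u\in C^1_c(\Omega)$ satisfies*
$$\Big(\frac{|k|}{p}\Big)^p\int_G |u|^p\,d^\beta\,|\nabla_Ld|^p\le\int_G d^{\beta+p}\,|\nabla_Lu|^p.\tag{2}$$

The choice $\beta=-p$ gives $k=\alpha(p-1)$, which is the second assertion of [1, Theorem 2.7].

Condition (c) is what the proof in [1] takes for granted in its first step. Condition (b) covers the standard weak sub- and supersolutions, for which $\nabla_Ld^\alpha\in L^p_{\rm loc}$. Condition (a) covers the weights in the applications of [1], including the singular ones, for which (b) can fail.

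### Previous proofs

The underlying computation tests with $|u|^p$ times a power of the weight and applies Hölder's inequality. It is the classical Caccioppoli estimate as used by Moser [2]; see [3, Chapter 3] for general $p$. There are three main routes to (2).

* **Vector fields.** Following Mitidieri [4], D'Ambrosio proves an auxiliary inequality for vector fields with positive divergence. He constructs such a field using (c), which he does not justify.
* **Vector fields with regularization.** D'Ambrosio and Dipierro [5, Theorems 2.1 and 3.1] supply the justification for $W^{1,p}_{\rm loc}$ weights on Riemannian manifolds. They shift the weight, truncate it, smooth its logarithm, and take three successive limits. In our notation, they separate the two signs of $k$. For $k<0$ they also use weak compactness and distinguish the signs of $\beta$.
* **Picone's identity** [6]. For general vector fields, [7] treats positive supersolutions and positive subsolutions by separate arguments. Recent versions give exact remainders, assuming a smooth positive weight that solves an equation [8], or a $C^1$ solution of an associated equation [9].

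### What is new

**A simpler complete proof.** We apply one tent-shaped cut-off to $d^{-k}$. It removes both $\{d=0\}$ and $\{d=\infty\}$, whatever the sign of $k$. Its slope is bounded by $1$, so the error it creates is dominated by the integrand on the left of (2). The only other approximation is the one in the definition of $H$.

The proof needs no auxiliary vector-field inequality, Picone identity, shift of the weight, weak compactness, or case distinction on the exponents. Cutting off in the range of a function is a familiar device from the theory of renormalized solutions [10]. For a smooth positive weight no cut-off is needed, and the proof reduces to the classical computation, which I do not claim to shorten. The gain concerns the theorem for general weights.

**Fewer hypotheses.** The assumptions $\alpha\ne0$ and $d^{\beta+p}\in L^1_{\rm loc}$ of [1] are dropped. In (a), neither (1) nor the local integrability of $F$ is required across the zeros and poles of $d$, although $u$ need not vanish there.

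**A correction.** Theorem 2 shows that the hypotheses printed in [1] do not by themselves imply (2). Some condition such as (a), (b) or (c) is therefore unavoidable.

## 2. Proof of Theorem 1

On $G$, put
$$A=d^{\beta/p}\,|u|\,|\nabla_Ld|,\qquad B=d^{1+\beta/p}\,|\nabla_Lu|.$$
We must show that $|k|\,\|A\|_p\le p\|B\|_p$. By hypothesis $A\in L^p$, and we may assume $B\in L^p$ and $k\ne0$.

Choose nonnegative $\psi_n\in C^1_c(0,\infty)$ with $|\psi_n'|\le1$ and $\psi_n'\to1$ pointwise. For instance, mollify the tent of slope $\pm1$ over $[1/n,n]$. Test (1) with
$$\phi=|u|^p\,\psi_n(d^{-k}).$$
Since $\psi_n(t)\le t$, the chain rule gives
$$F\cdot\nabla_L\phi\le p|k|\,A^{p-1}B-k^2\,\psi_n'(d^{-k})\,A^p.$$
Integrate and let $n\to\infty$. By dominated convergence and Hölder's inequality,
$$|k|\int_G A^p\le p\int_G A^{p-1}B\le p\,\|A\|_p^{p-1}\|B\|_p,$$
which gives (2).

It remains to check that the test function is allowed. Under (c), take $\psi_n(t)=t$ instead, and there is nothing to check.

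Otherwise let $U=G$ in (a) and $U=\Omega$ in (b). Then $U$ is open, $F\in L^{p'}_{\rm loc}(U)$, and $\phi$ has compact support in $U$. Write $\phi=|u|^pg(d_{a,b})$, where $g(t)=\psi_n(t^{-k})$ has compact support in $(a,b)$ and is extended by zero. Take $C^1$ functions $f_j\to d_{a,b}$ in $H$, and take $0\le\chi\in C^1_c(U)$ equal to $1$ near $\operatorname{supp}\phi$. The functions $\chi|u|^pg(f_j)$ are nonnegative and belong to $C^1_c(U)$, so they satisfy (1). Their $\nabla_L$-gradients converge to $\nabla_L\phi$ in $L^p$, because $g$ and $g'$ are bounded and continuous. Hence $\phi$ satisfies (1). ∎

**Example.** Suppose that $d$ is continuous and that $\nabla_L^*\cdot\big(d^{1-Q}J(\nabla_Ld)\big)=0$ weakly on $G$. This holds for the Grushin, Heisenberg–Greiner and polarizable Carnot gauges of [1, Section 3]. Take $\alpha=(p-Q)/(p-1)$, so that $k=-(Q+\beta)$. Case (a) gives (2) with constant $(|Q+\beta|/p)^p$ whenever $d^\beta|\nabla_Ld|^p\in L^1_{\rm loc}(\Omega)$. In contrast to [1], we need neither the Dirac mass at the pole nor a separate limit when $p=Q$.

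## 3. The literal statement is false

This section is not used in the proof of Theorem 1. Here $\nabla_L=\nabla$ and $\Omega=(0,1)^N$.

**Theorem 2.** *Let $p\ne2$ and $N>p+1$. Given $0\ne u\in C^1_c(\Omega)$ and $c>0$, there is $d\ge1$ with $\log d\in W^{1,p}(\Omega)$ and $|\nabla d|^{p-1}\in L^1(\Omega)$ such that*
$$\int_\Omega J(\nabla d)\cdot\nabla\phi=0\quad\text{for all }\phi\in C^1_c(\Omega),$$
*but*
$$c\int_\Omega |u|^p\frac{|\nabla d|^p}{d^p}>\int_\Omega|\nabla u|^p.$$
*If $p>2$, then also $d\in W^{1,p-1}(\Omega)$.*

This weight satisfies all the printed hypotheses of [1, Theorem 2.7] with $\alpha=1$ and $\beta=-p$.

Distributional solutions of the $p$-Laplace equation with locally infinite energy were constructed by Colombo and Tione [11], by convex integration. Their solutions are continuous, so by Theorem 1(a) they cannot serve here. We concentrate the oscillations in thin tubes, as in [12]. We also make the weight large on those tubes, which keeps $\nabla\log d$ in $L^p$.

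Let $\mathcal K$ be the set of $1$-Lipschitz functions on $\overline\Omega$ that vanish on $\partial\Omega$. Since $p\ne2$, we can fix $q>0$ with $q^{p-1}<q$. Then fix $\lambda$ with
$$\lambda_0:=\frac{1+q^{p-1}}{1+q}<\lambda<1.$$
Let $w$ be a positive Lipschitz function on $\overline\Omega$. A *$\delta$-modification* of $w$ is a Lipschitz function $\tilde w\ge w$ that equals $w$ near $\partial\Omega$ and satisfies $\|\nabla\log(\tilde w/w)\|_p\le\delta$.

**Lemma 3.** *Let $a,b\in\Omega$ with $\ell=|b-a|>0$, and let $m,\delta>0$. There is a $\delta$-modification $\tilde w$ of $w$ such that $Y=J(\nabla\tilde w)-J(\nabla w)$ satisfies $\|Y\|_1\le2m\ell$ and*
$$\int Y\cdot\nabla\phi\le m\big(\phi(b)-\phi(a)\big)+\lambda m\ell\qquad(\phi\in\mathcal K).$$

*Proof.* Let $e=(b-a)/\ell$, and let $Z$ be the open cylinder with axis $[a,b]$ and small radius $r$. All asymptotics refer to $r\to0$, with the other data fixed. Define $t>0$ by $t^{p-1}|Z|=m\ell$. Thus $t$ is a constant multiple of $r^{-(N-1)/(p-1)}$.

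Let $z\ge0$ be the $(1+q)$-periodic sawtooth with $z(0)=0$, slope $1$ on $(0,q)$, and slope $-q$ on $(q,q+1)$. The mean of $|J(z')-1|$ is $\lambda_0$. Put
$$\sigma(x)=\min\big\{r^2z(x\cdot e/r^2),\ \operatorname{dist}(x,\mathbb R^N\setminus Z)\big\}.$$
This function vanishes off $Z$, and $\sigma$ and $\nabla\sigma$ are bounded uniformly in $r$. The minimum equals its first entry on all but a fraction $O(r)$ of $Z$. Hence
$$\int_Z|J(\nabla\sigma)-e|=(\lambda_0+o(1))\,|Z|.\tag{3}$$

Since $N>p+1$, we can fix $\gamma$ with $1<\gamma<(N-1)/p$. Put $M=tr^\gamma$, which tends to infinity like a power of $1/r$. Let $E$ be the $2r$-neighbourhood of $[a,b]$, so that $|E|=O(r^{N-1})$ and $\overline E\subset\Omega$ for small $r$. Define
$$\eta(x)=\min\big\{1,\big(2-r^{-1}\operatorname{dist}(x,[a,b])\big)_+\big\},\qquad \tilde w=M^\eta w+t\sigma.$$
Then $\tilde w\ge w$, with equality off $E$. Since $\eta=1$ on $Z$,
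$$\log(\tilde w/w)=\eta\log M+\log(1+r^{-\gamma}\sigma/w).$$
Its gradient is $O(r^{-1}\log M+r^{-\gamma})=O(r^{-\gamma})$. Therefore
$$\|\nabla\log(\tilde w/w)\|_p^p=O(r^{N-1-p\gamma})\to0.$$

Next, uniformly almost everywhere,
$$|\nabla(M^\eta w)|=O(tr^{\gamma-1}\log M)=o(t),\qquad|\nabla w|=o(t).$$
The map $J$ is homogeneous and is uniformly continuous on bounded sets. It follows that $Y=t^{p-1}(J(\nabla\sigma)+o(1))$ uniformly on $E$, while $Y=0$ off $E$. Since $t^{p-1}|E|=O(1)$, (3) gives
$$\|Y-V\|_1\to\lambda_0m\ell,\qquad\text{where }V=t^{p-1}e\,\mathbf 1_Z.$$
We have $\|V\|_1=m\ell$. Also, $\int V\cdot\nabla\phi$ is $m$ times the difference between the means of $\phi$ on the end discs at $b$ and at $a$. For $\phi\in\mathcal K$ it is therefore within $2mr$ of $m(\phi(b)-\phi(a))$. All the claims follow for small $r$. ∎

Define
$$T_w(\phi)=\int J(\nabla w)\cdot\nabla\phi,\qquad D(w)=\sup_{\phi\in\mathcal K}T_w(\phi).$$

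**Lemma 4.** *For every $\delta>0$, there is a $\delta$-modification $\tilde w$ of $w$ with*
$$\|J(\nabla\tilde w)-J(\nabla w)\|_1\le2D(w),\qquad D(\tilde w)\le\tfrac{1+\lambda}{2}D(w).$$

*Proof.* We may assume $D=D(w)>0$. Let $\mathcal P$ be the convex set of finite sums
$$P(\phi)=\sum_i m_i\big(\phi(b_i)-\phi(a_i)\big),$$
where $m_i>0$, the points $a_i\ne b_i$ lie in $\Omega$, and $\sum_i m_i|b_i-a_i|\le D$. For $\phi\in\mathcal K$,
$$T_w(\phi)\le D\operatorname{Lip}(\phi)=-\inf_{P\in\mathcal P}P(\phi).\tag{4}$$

We use the minimax theorem [13] in the following form. Let $\mathcal K$ be a compact convex subset of a normed space and $\mathcal P$ a convex set. If $f:\mathcal K\times\mathcal P\to\mathbb R$ is affine in each variable and continuous in the first, then $\inf_{\mathcal P}\max_{\mathcal K}f=\max_{\mathcal K}\inf_{\mathcal P}f$.

Our set $\mathcal K$ is convex and compact in the uniform norm. The functional $T_w$ is continuous on it, since uniform convergence in $\mathcal K$ implies weak-$*$ convergence of the gradients in $L^\infty$. Apply the theorem to $f=T_w(\phi)+P(\phi)$. By (4), some $P\in\mathcal P$ satisfies $T_w+P\le\frac{1-\lambda}{2}D$ on $\mathcal K$.

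Apply Lemma 3 successively to the terms of $P$, with tolerances that sum to $\delta$. The total change in $J(\nabla w)$ has $L^1$ norm at most $2D$, and on $\mathcal K$
$$T_{\tilde w}\le T_w+P+\lambda D\le\tfrac{1+\lambda}{2}D.\qquad∎$$

*Proof of Theorem 2.* Start with $w_0=\exp(\Lambda x_1)$, where $\Lambda>0$. For $j\ge1$, obtain $w_j$ from $w_{j-1}$ by Lemma 4 with $\delta=2^{-j}$. The functions $w_j$ increase to some $d\ge1$, and $\log(w_j/w_0)$ converges in $W^{1,p}_0(\Omega)$. Thus $\log d\in W^{1,p}(\Omega)$ and
$$\|\nabla\log d-\Lambda e_1\|_p\le1.\tag{5}$$
Along a subsequence, $\nabla w_j=w_j\nabla\log w_j\to d\,\nabla\log d=\nabla d$ almost everywhere.

The numbers $D(w_j)$ decay geometrically, so $J(\nabla w_j)$ is Cauchy in $L^1$. Its limit must be $J(\nabla d)$. Since $D(w_j)\to0$ and $\mathcal K=-\mathcal K$, we obtain $\int J(\nabla d)\cdot\nabla\phi=0$ for all $\phi\in\mathcal K$, and hence for all $\phi\in C^1_c(\Omega)$.

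If $p>2$, the functions $w_j-w_0$ are bounded in the reflexive space $W^{1,p-1}_0(\Omega)$. In that case $d\in W^{1,p-1}(\Omega)$, and $\nabla d$ is its weak gradient.

Finally, (5) gives
$$\|u\,\nabla\log d\|_p\ge\Lambda\|u\|_p-\|u\|_\infty.$$
This exceeds $c^{-1/p}\|\nabla u\|_p$ if $\Lambda$ was chosen large enough. ∎

For $p=2$ or $N\le p+1$, I make no claim about weights that satisfy none of (a), (b), (c).
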